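\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\E{\mathcal{E}}
\newcommand\F{\mathcal{F}}
\newcommand\PP{\mathcal{P}}
\newcommand\M{\mathfrak{M}}
\newcommand\td{\,\mathrm{d}}
\newcommand\one{\mathbf{1}}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\pair[2]{\langle#1,#2\rangle}
\newcommand\slope{\abs{D^{-}\E}}
\newcommand\step[2]{\medskip\noindent\emph{\underline{Step #1.} #2}}

\title[Sharp thresholds for ET- and K\L{}-inequalities]{Sharp thresholds for
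entropy-transportation and Kurdyka-\L{}ojasiewicz inequalities in metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49J52, 35B40, 49Q22, 52A27, 90C25}
\keywords{Gradient flows in metric spaces, Kurdyka-\L{}ojasiewicz inequality,
error bounds, finite length, Wasserstein distances, caps of convex bodies}

\begin{document}

\begin{abstract}
Let $\E\ge0$ be a geodesically convex functional whose set of zeros $A$
satisfies the entropy-transportation inequality $d(\cdot,A)\le\Psi(\E)$. Hauer
and Maz\'on showed that, if $\Psi(s)/s$ is integrable at $0$, then $\E$
satisfies a Kurdyka-\L{}ojasiewicz inequality and its $p$-gradient flows have
finite length and converge. We find the necessary and sufficient conditions on a
concave $\Psi$ for these conclusions.
\begin{itemize}[leftmargin=2em]
\item For flows obeying the evolution variational inequality, we compute the
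\emph{exact maximal length}. It is finite if and only if
$\Psi(s)/(s\sqrt{\log(1/s)})$ is integrable at $0$. This covers functionals with
no Kurdyka-\L{}ojasiewicz inequality.
\item For every $p\neq2$ and every $\Psi$ with $\Psi(s)/s$ not integrable, we
construct such a functional on the Wasserstein space $\PP_p(\R)$ with a
relatively compact $p$-gradient flow that \emph{does not converge}.
\item In $\R^N$ we determine, for \emph{every} compact convex $A$, exactly which
$\Psi$ force a Kurdyka-\L{}ojasiewicz inequality. For a unique minimizer and
$\Psi(s)=\log^{-\beta}(1/s)$, the condition is $\beta>\frac{N-1}{N+1}$ in place
of $\beta>1$.
\end{itemize}
As an application, the path length bound $O(\sqrt\kappa)$ for gradient flows of
strongly convex functions with condition number $\kappa$ is lowered to the
optimal order $\sqrt{\log\kappa}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

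The energy of a gradient flow decreases, but this alone does not bring the flow
to rest. Let $(\M,d)$ be a complete metric space and let $\E:\M\to[0,+\infty]$
have a nonempty set of zeros $A$. For $1<p<\infty$ and $p'=p/(p-1)$, a
\emph{$p$-gradient flow} $v$ of $\E$ satisfies
\begin{equation}\label{eq:flow}
 -\frac{\mathrm d}{\mathrm dt}\E(v(t))=\abs{v'}^p(t)=\slope^{p'}(v(t))
 \qquad\text{for a.e. }t>0,
\end{equation}
where $\abs{v'}$ is the metric derivative and $\slope$ the descending slope
\cite{AGS}. Thus $\abs{v'}\in L^p(0,\infty)$, while finite length means
$\abs{v'}\in L^1(0,\infty)$.

The classical way to pass from one to the other goes back to \L{}ojasiewicz
\cite{Lo}, Simon \cite{Si} and Kurdyka \cite{Ku}. It is the
\textbf{Kurdyka-\L{}ojasiewicz (K\L{}-)inequality}
\begin{equation}\label{eq:KL}
 \theta'(\E(v))\,\slope(v)\ge1,\qquad\text{with $\theta'$ integrable at $0$.}
\end{equation}
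Hauer and Maz\'on \cite[\S3.2, \S3.5]{HM} proved that \eqref{eq:KL} yields
finite length and convergence of $p$-gradient flows in metric spaces. Dello
Schiavo, Maas and Pedrotti \cite{DMP} later localized the hypothesis around the
initial value.

It is often easier to check an \textbf{entropy-transportation (ET-)inequality},
or error bound,
\begin{equation}\label{eq:ET}\tag{ET$_\Psi$}
 d(v,A)\le\Psi(\E(v))\qquad\text{whenever }\E(v)<\infty,
\end{equation}
which involves no derivative. For geodesically convex $\E$, it is shown in
\cite[\S3.8]{HM} that \eqref{eq:ET} implies \eqref{eq:KL} under the \emph{Dini
condition}
\begin{equation}\label{eq:Dini}
 \int_0^1\frac{\Psi(s)}{s}\td s<\infty .
\end{equation}
In Hilbert spaces this is due to Bolte, Daniilidis, Ley and Mazet
\cite[Theorem~30]{BDLM}; see \cite{OV,BNPS,BB} for power-like $\Psi$. Some
condition is needed: there are coercive convex functions on $\R^2$ without a
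K\L{}-inequality \cite{BDLM,BP}, and in Hilbert spaces there are convex functions
with minimizers whose flows do not converge strongly \cite{Ba}. To our knowledge,
\eqref{eq:Dini} has remained the weakest known condition on $\Psi$, both for
finite length in infinite dimension and for the K\L{}-inequality, even in the
plane. This leaves three questions.
\begin{enumerate}[label=(\Roman*)]
\item Which $\Psi$ force finite length, and how long can a flow be?
\item Which $\Psi$ force the $p$-gradient flows to converge?
\item Which $\Psi$ force a K\L{}-inequality?
\end{enumerate}

We answer them for arbitrary concave $\Psi$. Theorem~\ref{thm:length} treats
$2$-gradient flows that obey the evolution variational inequality (EVI), as
those of convex functionals on Hilbert spaces do. It gives a bound on the length
which needs neither \eqref{eq:Dini} nor \eqref{eq:KL}, and which is attained
\emph{with equality} for every $\Psi$. Theorem~\ref{thm:p} shows that no such gain
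is possible for $p\neq2$: as soon as \eqref{eq:Dini} fails, even convergence is
lost. Theorem~\ref{thm:RN} settles (III) in $\R^N$. There the answer depends on
the shape of $A$, through the mean volume of its caps.

For $\Psi(s)=\log^{-\beta}(1/s)$ near $0$, condition \eqref{eq:Dini} reads
$\beta>1$. The following table gives the exact range of $\beta$ in which each
conclusion holds for all geodesically convex $\E$ satisfying \eqref{eq:ET}. In
the last three rows $N\ge2$ and $A$ is bounded.
\begin{center}
\renewcommand\arraystretch{1.25}
\begin{tabular}{lll}
\hline
Setting & Conclusion & Exact range\\ \hline
EVI flows in metric spaces & finite length & $\beta>1/2$\\
$\PP_p(\R)$, $p\ne2$ & convergence & $\beta>1$\\
$\PP_2(\R)$ & K\L{}-inequality & $\beta>1$\\
$\R^N$, $\dim A\le1$ & K\L{}-inequality & $\beta>(N-1)/(N+1)$\\
$\R^N$, $\dim A=2$ & K\L{}-inequality & $\beta>(N-1)/N$\\
$\R^N$, $\dim A\ge3$ & K\L{}-inequality & $\beta>1$\\ \hline
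\end{tabular}
\end{center}

Section~\ref{sec:primer} fixes the terminology, and Section~\ref{sec:main}
contains the three theorems and their proofs. Section~\ref{sec:appl} gives
applications. One of them answers, for gradient flows, a question of Gupta,
Balakrishnan and Ramdas \cite{GBR} on strongly convex functions.

\section{Background on gradient flows in metric spaces}\label{sec:primer}

Throughout, $\E:\M\to[0,+\infty]$ is lower semicontinuous and
$A=[\E=0]\neq\emptyset$.

\subsection{Slopes and $p$-gradient flows}
The descending slope is
$\slope(v)=\limsup_{w\to v}(\E(v)-\E(w))^+/d(v,w)$. We call $\E$
\emph{geodesically convex} if any two points of finite energy are joined by a
constant speed geodesic along which $\E$ is convex. In that case
\cite[Theorem~2.4.9]{AGS},
\begin{equation}\label{eq:slope}
 \slope(v)=\sup_{w\neq v}\frac{(\E(v)-\E(w))^+}{d(v,w)} .
\end{equation}

\begin{definition}[\textbf{Gradient flows}]
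A \emph{$p$-gradient flow} is a curve $v:[0,\infty)\to\M$ such that $v$ and
$\E\circ v$ are locally absolutely continuous and \eqref{eq:flow} holds. A
$2$-gradient flow is an \emph{EVI flow} if, for every $\varphi\in A$,
\begin{equation}\label{eq:EVI}
 \frac12\frac{\mathrm d}{\mathrm dt}d^2(v(t),\varphi)+\E(v(t))\le0
 \qquad\text{for a.e. }t>0.
\end{equation}
\end{definition}

We ask for the evolution variational inequality only at minimizers. It holds for
all $2$-gradient flows of convex functionals on Hilbert spaces. See
\cite{AGS,MS} for Hadamard spaces, $\PP_2(\R^N)$ and further examples.

\subsection{ET- and K\L{}-inequalities}

\begin{definition}[\textbf{Modulus}]
A \emph{modulus} is a concave increasing homeomorphism $\Psi$ of $[0,\infty)$.
We write $\psi(u)=\Psi(e^{-u})$.
\end{definition}

Condition \eqref{eq:Dini} says that $\int_0^\infty\psi<\infty$. Concavity is no
real restriction. For geodesically convex $\E$, the least bound
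$\Psi_0(s)=\sup\{d(v,A):\E(v)\le s\}$ has $\Psi_0(s)/s$ nonincreasing, and so lies
within a factor $2$ of a concave function.

\begin{definition}[\textbf{K\L{}-inequality}]
$\E$ \emph{satisfies a K\L{}-inequality} if there are $R>0$ and a positive
$\theta'\in L^1(0,R)$ such that, for a.e. $s\in(0,R)$, inequality \eqref{eq:KL}
holds on $[\E=s]$.
\end{definition}

This weak form only strengthens our negative results. In the positive ones,
$\theta'$ is continuous and no level is excluded. The next statement is our point
of comparison. It follows from \eqref{eq:slope} with $w\in A$, and from
\eqref{eq:flow}.

\begin{proposition}[{\cite[\S3.2, \S3.8]{HM}}]\label{prop:HM}
If $\E$ is geodesically convex and satisfies \eqref{eq:ET}, then
\begin{equation}\label{eq:HM}
 \slope(v)\ge\frac{\E(v)}{\Psi(\E(v))}\qquad\text{whenever }0<\E(v)<\infty.
\end{equation}
Under \eqref{eq:Dini}, this is a K\L{}-inequality, and a $p$-gradient flow with
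$\E(v(0))\le r$ has length at most $\int_0^r\Psi(s)s^{-1}\td s$.
\end{proposition}

\subsection{Wasserstein spaces over the line}
The map sending $\mu$ to its quantile function $X_\mu$ is an isometry from
$(\PP_p(\R),W_p)$ onto the closed convex cone $\mathcal C_p$ of nondecreasing
functions in $L^p=L^p(0,1)$ \cite[Theorem~6.0.2]{AGS}. In particular, all
$2$-gradient flows of geodesically convex functionals on $\PP_2(\R)$ are EVI
flows.

\begin{lemma}\label{lem:transfer}
Let $\F:L^p\to[0,\infty)$ be convex and continuous, and let
$x:[0,\infty)\to\mathcal C_p$ be locally Lipschitz. Suppose that for a.e. $t$
there is $f\in\partial\F(x(t))$ with
$-\pair f{x'(t)}=\norm{x'(t)}_p^p=\norm f_{p'}^{p'}$. Then $\E(\mu)=\F(X_\mu)$ is
continuous and geodesically convex on $\PP_p(\R)$, and $x$ represents a
$p$-gradient flow of $\E$.
\end{lemma}

\begin{proof}
Segments in $\mathcal C_p$ are geodesics. The function $\F\circ x$ is locally
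Lipschitz, and the subgradient inequality gives $(\F\circ x)'=\pair f{x'}$ and
$\slope(x)\le\norm f_{p'}$ a.e. Since
$\norm f_{p'}\norm{x'}_p=-(\F\circ x)'\le\slope(x)\norm{x'}_p$, the slope equals
$\norm f_{p'}$.
\end{proof}

\section{Sharp conditions for finite length, convergence and the
K\L{}-inequality}\label{sec:main}

\subsection{The maximal length of an EVI flow}
Given a modulus $\Psi$ and $r>0$, let $H_r$ be the greatest convex minorant on
$[0,\infty)$ of $P_r(u)=\frac12\Psi(re^{-u})^2$, and set
\[
 L_\Psi(r)=\int_0^\infty\sqrt{-H_r'(u)}\td u,\qquad
 I_\Psi(r)=\int_0^r\frac{\Psi(s)}{s\sqrt{\log(r/s)}}\td s .
\]

\begin{theorem}[\textbf{Exact bound on the length}]\label{thm:length}
Let $\Psi$ be a modulus.
\begin{enumerate}
\item If $\E$ satisfies \eqref{eq:ET}, then every EVI flow with $\E(v(0))\le r$
satisfies
\[
 \int_0^\infty\abs{v'}(t)\td t\le L_\Psi(r).
\]
\item One has $\frac1{10}I_\Psi(r)\le L_\Psi(r)\le\sqrt2\,I_\Psi(r)$.
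\item Let $R>0$ and $g=1/\Psi'_-(R)$. The functional
\begin{equation}\label{eq:extremal}
 \E(\mu)=\max\big\{g\,W_1(\mu,\delta_0),\ \Psi^{-1}(W_2(\mu,\delta_0))\big\}
\end{equation}
on $\PP_2(\R)$ is continuous, geodesically convex, and satisfies \eqref{eq:ET}.
For each $r\in(0,R]$ it has an EVI flow with initial energy $r$ and length exactly
$L_\Psi(r)\in(0,\infty]$. Moreover, equality holds in \eqref{eq:HM} at some point
of $[\E=r]$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:beyond}
By (3), the functional \eqref{eq:extremal} satisfies a K\L{}-inequality if and
only if \eqref{eq:Dini} holds. For $\Psi(s)=\log^{-\beta}(1/s)$ with
$\frac12<\beta\le1$, it has no K\L{}-inequality, yet (1) bounds the lengths of its
flows uniformly on sublevel sets. Statement (1) uses no compactness, and no
convexity beyond \eqref{eq:EVI}. The estimate \eqref{eq:tail} below is standard
for convex functionals. Flows with a prescribed decay of energy were constructed
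for a different purpose by Siegel and Wojtowytsch \cite{SW}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
We drop the indices $r$ and $\Psi$. Concavity of $\Psi$ gives
$P(0)e^{-2u}\le H(u)\le P(u)$. Hence $H$ is continuous, positive and tends to $0$.
Also $H(0)=P(0)$, and the right derivative $H'$ is finite and negative on
$[0,\infty)$. As a convex envelope, $H$ is locally affine on $[H<P]$.

\step1{The upper bound.}
Let $E(t)=\E(v(t))$, and let $[0,t_*)$ be the interval where $E>0$. The flow is
constant afterwards. Put $U(t)=\log(r/E(t))$ on this interval, so that
$U'=\abs{v'}^2/E$. Integrating \eqref{eq:EVI} and minimizing over $\varphi$ gives
\begin{equation}\label{eq:tail}
 \int_t^\infty E\le\tfrac12d^2(v(t),A)\le P(U(t)).
\end{equation}
As $U$ is nondecreasing and $P$ decreasing, $\int_{[U\ge u]}E\le P(u)$ for all
$u\ge0$.

The function $b=(-H')^{-1/2}$ is nondecreasing and right-continuous. Thus
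$b(u)=\varrho([0,u])$ for a positive measure $\varrho$, which is concentrated on
$[H=P]$. By Tonelli's theorem,
\[
 \int_0^{t_*}b(U)E\td t\le\int P\td\varrho=\int H\td\varrho
 =\int_0^\infty b\,(-H')\td u=L .
\]
On the other hand,
\[
 \int_0^{t_*}\frac{\abs{v'}^2}{b(U)E}\td t=\int_0^{t_*}\frac{U'}{b(U)}\td t
 \le\int_0^\infty\frac{\td u}{b(u)}=L .
\]
The Cauchy--Schwarz inequality proves (1).

\step2{Comparison of $L$ and $I$.}
Let $w=\sqrt{-H'}$ and note that $I=\int_0^\infty\sqrt{2P(u)/u}\td u$. By
convexity, $w(u)^2\le2H(u/2)/u\le 2P(u/2)/u$, whence $L\le\sqrt2I$.

The function $P(2u)(1-\cdot/(2u))^+$ is a convex minorant of $P$, so
$P(2u)\le2H(u)$. Since $w$ is nonincreasing,
\[
 \sqrt{H(u)}=\Big(\int_u^\infty w^2\Big)^{1/2}
 \le\sum_{j\ge0}(2^ju)^{1/2}w(2^ju).
\]
Therefore
$I\le2\sqrt2\int_0^\infty\sqrt{H(u)/u}\td u\le2\sqrt2\sum_{j\ge0}2^{-j/2}L\le10L$.

\step3{An extremal energy profile.}
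In the variable $z=r^2e^{-2u}$, the function $P=\frac12\Psi(\sqrt z)^2$ is
concave. Indeed, it is an infimum of functions $\frac12(a_0+a_1\sqrt z)^2$ with
$a_0,a_1\ge0$. Near a point of $[H<P]$ we have $H=c_0+c_1\log z$ with $c_1>0$. So
at every $z\in(0,r^2)$, the continuous function $H$ is touched locally from above
by an affine function of $z$. Hence $H$ is concave in $z$. This means that
\[
 \gamma(s)=\frac{s^2}{-H'(\log(r/s))}
\]
is nondecreasing on $(0,r]$. For $r\le R$ we have
$-H'(0)\ge-P'(0)=r\Psi(r)\Psi_-'(r)\ge r^2/g^2$, so $\gamma\le g^2$.

Define $E$ by $\int_{E(t)}^r\td s/\gamma(s)=t$ for
$t<t_*=\int_0^r\td s/\gamma(s)$, and by $E=0$ afterwards. Let $m=\gamma(E)/g^2$ on
$[0,t_*)$ and $m=0$ afterwards. Then $m$ is nonincreasing, $0\le m\le1$, and
$E'=-g^2m$ a.e. For $t<t_*$,
\begin{equation}\label{eq:profile}
 \int_t^\infty E=\int_0^{E(t)}\frac{s\td s}{\gamma(s)}
 =H\Big(\log\frac r{E(t)}\Big)\le\tfrac12\Psi(E(t))^2 .
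\end{equation}

\step4{The extremal flow.}
The functional \eqref{eq:extremal} corresponds to the continuous convex function
$\F(x)=\max\{g\norm x_1,\Psi^{-1}(\norm x_2)\}$, and \eqref{eq:ET} is clear. Put
\[
 f(t)=g\one_{(1-m(t),1)},\qquad x(t)=\int_t^\infty f(\tau)\td\tau ,
\]
the integral being taken pointwise. Then $g\norm{x(t)}_1=E(t)$, and by
\eqref{eq:profile},
\[
 \norm{x(t)}_2^2=g^2\int_t^\infty\!\!\int_t^\infty
 m(\max\{\tau,\sigma\})\td\tau\td\sigma=2\int_t^\infty E\le\Psi(E(t))^2.
\]
So $x(t)\in\mathcal C_2$ and $\F(x(t))=E(t)=\pair{f(t)}{x(t)}$. Since
$\pair{f(t)}y\le\F(y)$ for all $y$, we get $-x'(t)=f(t)\in\partial\F(x(t))$ a.e.
Lemma~\ref{lem:transfer} yields an EVI flow of length
\[
 \int_0^{t_*}\sqrt{\gamma(E(t))}\td t=\int_0^r\frac{\td s}{\sqrt{\gamma(s)}}=L .
\]
Finally, let $m_0=r^2/(g\Psi(r))^2\le1$ and $y=\frac r{gm_0}\one_{(1-m_0,1)}$. Then
$g\norm y_1=r$ and $\norm y_2=\Psi(r)$, so $\F(y)=r$. The function
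$g\one_{(1-m_0,1)}$ is a subgradient at $y$ of norm $r/\Psi(r)$. This gives
equality in \eqref{eq:HM}.
\end{proof}

\subsection{Trend to equilibrium of $p$-gradient flows for $p\neq2$}

Under \eqref{eq:ET}, an EVI flow converges whatever $\Psi$ is, because it
approaches $A$ and its distance to each minimizer is nonincreasing. This
monotonicity is known to fail for steepest descent in non-Euclidean norms (see
\cite{RQ} for a discrete method). The next theorem shows exactly what its failure
costs.

\begin{theorem}[\textbf{Necessity of the Dini condition}]\label{thm:p}
Let $1<p<\infty$, $p\ne2$, and let $\Psi$ be a modulus violating \eqref{eq:Dini}.
Then there is a continuous, geodesically convex, translation invariant functional
$\E$ on $\PP_p(\R)$ with the following properties.
\begin{enumerate}
\item $\E$ satisfies \eqref{eq:ET}, and $A$ consists of the translates of one
compactly supported measure $\nu$.
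\item $\E$ has a $p$-gradient flow with relatively compact image whose
$\omega$-limit set consists of the translates of $\nu$ by all $z\in[0,1]$.
\end{enumerate}
\end{theorem}

\begin{remark}
Together with Proposition~\ref{prop:HM}, this shows that for $p\ne2$ condition
\eqref{eq:Dini} is necessary and sufficient for convergence, and for finite
length. By \eqref{eq:HM}, the functional satisfies the gradient inequality in
\eqref{eq:KL} with $\theta'(s)=\Psi(s)/s$. So the integrability of $\theta'$ in the
convergence theorem of \cite[\S3.5]{HM} cannot be relaxed, even for convex
functionals. The example is a convex counterpart of the Mexican hat of Palis and
de Melo \cite{PM}.
\end{remark}

The flow will be a polygon in $L^p$. A fixed profile travels along a sequence of
almost disjoint sets, and every move adds a small constant to the solution.

\begin{proof}[Proof of Theorem~\ref{thm:p}]
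For $h\ne0$ in $\ell^p(\mathbb Z)$ or $L^p$, let
$Jh=\abs h^{p-2}h/\norm h_p^{p-1}$ be its norming functional. Let $\tau$ be the
shift, $(\tau\xi)_l=\xi_{l-1}$.

\step1{The profile.}
We claim that there are $n$ and $\xi\ne0$ supported in $\{0,\dots,n\}$ such that
$\eta=\xi-\tau\xi$ satisfies
\begin{equation}\label{eq:wave}
 \pair{J\eta}{\tau\xi}>\max\{0,\pair{J\eta}{\tau^j\xi}\}\quad(j\ge2),
 \qquad\sum_l(J\eta)_l\ne0 .
\end{equation}
We list $\eta$ from index $0$ on, recover $\xi$ by partial sums, and write
$f=\abs\eta^{p-2}\eta$.

For $p>2$, take $\eta=(\frac12,\frac12,-\frac1n,\dots,-\frac1n)$ with $n$ negative
entries. Then $\pair f{\tau\xi}\ge2^{-p}-n^{2-p}$, while $\pair f{\tau^j\xi}\le0$
for $j\ge2$. Also $\sum f_l=2^{2-p}-n^{2-p}$.

For $p<2$, take $\eta=(\frac1n,\dots,\frac1n,-1)$ with $n$ positive entries. Then
$\sum f_l=n^{2-p}-1$ and
\[
 \pair f{\tau^j\xi}=\frac{n+1-j}n\Big(\frac{n^{1-p}(n-j)}2-1\Big)
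 \qquad(1\le j\le n).
\]
Both factors decrease in $j$, and the pairing vanishes for $j>n$.

In both cases \eqref{eq:wave} holds for large $n$. The equality case of H\"older's
inequality also gives
\begin{equation}\label{eq:wave2}
 \pair{J\xi}\xi>\max\{0,\pair{J\xi}{\tau^j\xi}\}\qquad(j\ge1).
\end{equation}
Only finitely many of the pairings in \eqref{eq:wave} and \eqref{eq:wave2} are
nonzero.

\step2{Almost disjoint sets.}
Let $m=n+2$, let $b$ be a large prime, and put $\delta=1/(mb)$. Write
$\omega\in(0,1)$ as $\omega=(l+\sum_{i\ge0}\omega_ib^{-i-1})/m$ with
$l\in\{0,\dots,m-1\}$ and digits $\omega_i\in\{0,\dots,b-1\}$. Enumerate the
polynomials over $\mathbb F_b$ of degree at most $2$ in $\omega_1,\omega_2,\dots$
without repetition as $Q_0,Q_1,\dots$, so that for each $k$ those in the first $k$
variables come first. Let
\[
 S_j=\{\omega:\ l\equiv j\bmod m,\quad
 \omega_0\equiv Q_j(\omega_1,\omega_2,\dots)\bmod b\}.
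\]
Each $S_j$ has measure $\delta$, and any $m$ consecutive sets are disjoint. A
nonzero polynomial of degree at most $2$ vanishes on at most a fraction $2/b$ of
$\mathbb F_b^k$ (the Schwartz--Zippel lemma \cite{Schw}). Hence
$\abs{S_i\cap S_j}\le2\delta/b$ for $i\ne j$. There are at least $b^{k^2/2}$ of our
polynomials in $k$ variables. Therefore, for $T\ge1$ and some $C=C(m,b)$,
\begin{equation}\label{eq:grid}
 S_0,\dots,S_T\text{ are unions of cells of one partition of $(0,1)$ into
 $\le C\sqrt T$ intervals.}
\end{equation}

For signs $s_j=\pm1$ to be chosen in Step~5, put
\[
 u_j=s_j\delta^{-1/p}\one_{S_j},\qquad w_i=\sum_l\xi_lu_{i+l}.
\]
For $h\in L^p$, let $c(h)$ be the constant nearest to $h$ and
$\rho(h)=\norm{h-c(h)}_p$. If $\rho(h)>0$, let $f[h]=J(h-c(h))$. This functional
has norm $1$, annihilates constants, and satisfies $\pair{f[h]}h=\rho(h)$.

Let $h=\sum_l\alpha_lu_{i+l}$ with $\alpha=\xi$ or $\alpha=\eta$; that is, $h=w_i$
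or $h=w_i-w_{i+1}$. Then $\norm h_p=\norm\alpha_p$, and $h$ vanishes outside a set
of measure $1/b$. So $c=c(h)$ satisfies
\[
 \abs c^p(1-1/b)+\big(\norm\alpha_p-\abs cb^{-1/p}\big)_+^p\le\norm\alpha_p^p,
\]
which forces $c\to0$ as $b\to\infty$. The map $J$ is uniformly continuous on
bounded sets away from $0$, so $\norm{f[h]-Jh}_{p'}\to0$. The bound on
$\abs{S_i\cap S_j}$ now gives
\[
 \pair{f[h]}{w_{i+j}}=\pair{J\alpha}{\tau^j\xi}+o(1)\qquad(b\to\infty),
\]
uniformly in $i$, $j$ and the signs. By \eqref{eq:wave} and \eqref{eq:wave2} we can
fix $b$ and $\beta\in(0,\frac12]$ such that
\begin{equation}\label{eq:gap}
\begin{gathered}
 \beta\le\rho(h)\le\norm h_p\le1/\beta,\qquad\pair{f[h]}{w_{i'}}\ge\beta,\\
 \pair{f[h]}{w_j}\le(1-\beta)\pair{f[h]}{w_{i'}}\quad(j>i'),
\end{gathered}
\end{equation}
both for $(h,i')=(w_i,i)$ and for $(h,i')=(w_i-w_{i+1},i+1)$. Furthermore, there is
$c_0\neq0$ with
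\begin{equation}\label{eq:drift}
 c(w_i-w_{i+1})=sc_0\qquad\text{if }s_i=\dots=s_{i+m-1}=s .
\end{equation}
Indeed, the law of $s(w_i-w_{i+1})$ then depends on neither $i$ nor $s$, and
$\int J(w_i-w_{i+1})=s\delta^{1/p}\sum_l(J\eta)_l\ne0$. From now on, $C$ may depend
on $m$, $b$ and $\beta$.

\step3{The polygon.}
Let $\kappa=\beta^3/2$. As \eqref{eq:Dini} fails, $\Psi(s)/s$ increases to $\infty$
when $s\downarrow0$. So for $\sigma>0$ the set $\{a>0:a\le\Psi(\sigma a)\}$ is a
nonempty interval starting at $0$. It grows with $\sigma$, and it contains
$\Psi(\sigma^2)$ if $\Psi(\sigma^2)\ge\sigma$. For $k\ge0$, let $a_k$ be the largest
number in $2^{\mathbb Z}$ with
\begin{equation}\label{eq:ak}
 a_k\le\frac1{k+1},\qquad
 \frac{a_k}\beta\le\Psi\Big(\kappa^{k+1}\frac{a_k}\beta\Big).
\end{equation}
Then $(a_k)$ is nonincreasing and
$a_k\ge\frac12\min\{\frac1{k+1},\beta\Psi(\kappa^{2k+2})\}-\kappa^{k+1}$. The
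sequence $\Psi(\kappa^{2k+2})$ is decreasing and not summable. Cauchy's
condensation test therefore gives $\sum a_k=\infty$.

Call step $k$ a \emph{shift} if $a_{k+1}=a_k$. Otherwise $a_{k+1}\le a_k/2$, and we
call it \emph{radial}. Let $i_k$ be the number of shifts before step $k$. Define
\[
 y_k=a_kw_{i_k}-a_{k+1}w_{i_{k+1}},\qquad z_k=\sum_{j<k}c(y_j),\qquad
 x_k=z_k+a_kw_{i_k},\qquad f_k=f[y_k].
\]
Then $x_k-x_{k+1}=y_k-c(y_k)$, and $y_k$ is a positive multiple of
$w_{i_k}-w_{i_k+1}$ or of $w_{i_k}$. By \eqref{eq:gap},
\[
 \lambda_k:=\norm{x_k-x_{k+1}}_p=\pair{f_k}{x_k-x_{k+1}}\in[\beta a_k/2,\,a_k/\beta],
 \qquad\rho(x_k)\le a_k/\beta,
\]
and $\pair{f_k}{x_{k+1}}\ge\beta a_{k+1}$. If $j\ge k+2$, then either $i_j>i_{k+1}$,
or $i_j=i_{k+1}$ and $a_j\le a_{k+1}/2$. In both cases
$\pair{f_k}{x_j}\le(1-\beta)\pair{f_k}{x_{k+1}}$. Thus
\begin{equation}\label{eq:future}
 \pair{f_k}{x-x_{k+1}}\le-\beta^2a_{k+1}\qquad
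 \text{if $x$ is constant or $x=x_j$ with $j\ge k+2$.}
\end{equation}

\step4{The functional.}
Put
\[
 r_k=\sum_{j\ge k}\kappa^j\lambda_j,\qquad
 \ell_k(x)=r_{k+1}+\kappa^k\pair{f_k}{x-x_{k+1}},\qquad
 \F=\max\Big\{\Psi^{-1}\circ\rho,\ \sup_k\ell_k\Big\}.
\]
We have $\beta\kappa^ka_k/2\le r_k\le2\kappa^ka_k/\beta$, as well as
$\ell_k(x_k)=r_k$ and $\ell_k(x_{k+1})=r_{k+1}$. For $x$ as in \eqref{eq:future},
$\ell_k(x)\le\kappa^ka_{k+1}(2\kappa/\beta-\beta^2)=0$. It follows that, for $j<k$,
\[
 \ell_k(x_j)\le\kappa^k\rho(x_j)\le\kappa^{j+1}a_j/\beta\le r_j .
\]
By \eqref{eq:ak}, also $\Psi^{-1}(\rho(x_j))\le\kappa^{j+1}a_j/\beta\le r_j$. Hence
$\F(x_j)=r_j$ for all $j$.

The function $\F$ is convex, continuous, and invariant under adding constants. It
vanishes exactly on the constants, and $\rho\le\Psi(\F)$. By convexity, $\F=\ell_k$
on the segment $[x_k,x_{k+1}]$, so $\kappa^kf_k\in\partial\F$ there. Let $x(t)$ run
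through these segments in order, with speed $\kappa^{k(p'-1)}$ on the $k$th. As
$\sum\lambda_k=\infty$, this defines $x$ on $[0,\infty)$. On the $k$th segment,
\begin{equation}\label{eq:isflow}
 -\pair{\kappa^kf_k}{x'}=\norm{x'}_p^p=\norm{\kappa^kf_k}_{p'}^{p'}=\kappa^{kp'} .
\end{equation}

\step5{The signs.}
Each shift requires one new sign. Take the initial and the new signs equal to
$\operatorname{sgn}c_0$ until $z_k>1$. Then take the new signs equal to
$-\operatorname{sgn}c_0$ until $z_k<0$, and so on.

We always have $\abs{z_{k+1}-z_k}\le Ca_k$. In a phase starting at step $k$, the
first $m$ shifts and all radial steps together move $z$ by at most $Ca_k$. By
\eqref{eq:drift}, every other step $j$ of the phase moves $z$ by $\abs{c_0}a_j$ in
the intended direction. Since $\sum a_j=\infty$, each phase ends. Since $a_k\to0$,
the set of limit points of $(z_k)$ is $[0,1]$. On the $k$th segment,
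$\norm{x(t)-z_k}_p\le Ca_k$. So $x$ has relatively compact image, and its
$\omega$-limit set is the set of constants in $[0,1]$.

\step6{Passage to $\PP_p(\R)$.}
Fix $j\ge0$. By \eqref{eq:grid} and \eqref{eq:ak}, all $x_k$ with
$2^j\le k+1<2^{j+1}$ are step functions on one partition into at most $C2^{j/2}$
intervals, with jumps of size at most $C2^{-j}$. Let $Z_j$ be the step function
that starts from $0$ and jumps up by $C2^{-j}$ at each point of this partition.
Then $Z=\sum_jZ_j$ is bounded and nondecreasing, and $Z+x_k\in\mathcal C_p$ for all
$k$. Hence $Z+x(t)\in\mathcal C_p$ for all $t$.

By \eqref{eq:isflow} and Lemma~\ref{lem:transfer}, the functional
$\E(\mu)=\F(X_\mu-Z)$ and the curve $Z+x(t)$ have the stated properties, with
$X_\nu=Z$.
\end{proof}

\subsection{From the ET-inequality to the K\L{}-inequality in $\R^N$}

In $\R^N$, bounded gradient curves of convex functions always have finite length
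\cite{MP,DDDL}, so only question (III) remains. Let $N\ge2$, let $B$ be the closed
unit ball, and let $\abs K$ denote the volume of $K$. In this subsection the
constants $c$, $C$ and those implicit in $\lesssim$, $\asymp$ depend only on $N$.
For a nonempty compact convex set $A$ with support function $h_A$, we define its
caps and their normalized mean volume by
\[
 A(\nu,\varepsilon)=\{x\in A:\nu\cdot x\ge h_A(\nu)-\varepsilon\},\qquad
 M_A(\varepsilon)=\varepsilon^{-N}\int_{S^{N-1}}
 \abs{A(\nu,\varepsilon)+\varepsilon B}\td\nu .
\]

\begin{theorem}[\textbf{Exact criterion in $\R^N$}]\label{thm:RN}
Let $A\subseteq\R^N$ be nonempty, compact and convex, and let $\Psi$ be a modulus.
The following are equivalent.
\begin{enumerate}
\item Every lower semicontinuous convex $\E:\R^N\to[0,+\infty]$ with $[\E=0]=A$
that satisfies \eqref{eq:ET} also satisfies a K\L{}-inequality.
\item $\displaystyle\int_1^\infty\psi(u)\min\Big\{1,
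\Big(\frac{M_A(\psi(u))}u\Big)^{\frac2{N+1}}\Big\}\td u<\infty$.
\end{enumerate}
If (2) fails, then (1) fails for a finite convex function.
\end{theorem}

\begin{remark}
The link between the K\L{}-inequality and sums of Hausdorff distances between
sublevel sets comes from \cite{BDLM}. We estimate such sums with a variant of the
cap coverings of \cite{BL,AAFM}. Rounding a convex body by adding a ball, which
produces the exponent $(N+1)/2$, is familiar from \cite{Du}. The use of the
log-Laplace transform of a convex body is as in \cite{BE}.
\end{remark}

Put $q=(N+1)/2$ and, for $T\ge1$,
\[
 G(\varepsilon,T)=\varepsilon T\min\{1,(M_A(\varepsilon)/T)^{1/q}\}.
\]
A homothety centred at a point of $A(\nu,0)$ shows that
\begin{equation}\label{eq:homothety}
 t^N\abs{A(\nu,\varepsilon)+\varepsilon B}\le\abs{A(\nu,t\varepsilon)+t\varepsilon B}
 \le\abs{A(\nu,\varepsilon)+\varepsilon B}\qquad(0<t\le1).
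\end{equation}
So $M_A$ is nonincreasing, and clearly $M_A\gtrsim1$. Consequently, for $0<t\le1$,
\begin{equation}\label{eq:G}
 G(t\varepsilon,T)\ge tG(\varepsilon,T),\qquad
 2^{1/3}\le\frac{G(\varepsilon,2T)}{G(\varepsilon,T)}\le2,\qquad
 \varepsilon\lesssim G(\varepsilon,T)\le\varepsilon T .
\end{equation}
We shall see that, up to constants, $G(\varepsilon,T)$ is the largest total
Hausdorff length of a nested chain of $T$ steps between $A+\varepsilon B$ and $A$.

We use John's theorem \cite{Schn}: a convex body in $\R^k$ lies between an
ellipsoid and its $k$-fold concentric dilate, and the ellipsoid can be centred at
$0$ if the body is symmetric. It implies $\abs{K-K}\lesssim\abs K$, and
$\abs D\abs{D^\circ}\asymp1$ for a symmetric body $D$ with polar $D^\circ$.

For $\xi,\zeta\in\R^N$, put
\[
 A_\xi=A(\xi,1),\qquad D_\xi=A_\xi-A_\xi+B,\qquad
 \norm\zeta_\xi=h_{D_\xi}(\zeta),\qquad
 \mathfrak m(\mathrm d\xi)=\abs{D_\xi}\td\xi .
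\]
The norm $\norm\cdot_\xi$ has unit ball $D_\xi^\circ$. It satisfies
$\norm\zeta_\xi\ge\abs\zeta$ and $\norm\xi_\xi\le1+\abs\xi$. We have
$\abs{D_\xi}\asymp\abs{A_\xi+B}$ and $A_{t\nu}=A(\nu,1/t)$. Hence
\eqref{eq:homothety} gives
\begin{equation}\label{eq:annulus}
 \mathfrak m(\{1\le\abs\xi\le2\})\asymp
 \mathfrak m(\{\tfrac12\le\abs\xi\le2\})\asymp M_A(1).
\end{equation}

\begin{lemma}[\textbf{Neighbouring caps}]\label{lem:caps}
Let $\norm{\xi'-\xi}_\xi\le\frac12$ and $a\in A(\xi,0)$. Then
$A_{\xi'}\subseteq a+2(A_\xi-a)$ and
$\frac12D_\xi\subseteq D_{\xi'}\subseteq2D_\xi$.
\end{lemma}

\begin{proof}
For $x\in A$ let $s=\xi\cdot(a-x)\ge0$. Then $a+(x-a)/\max\{1,s\}\in A_\xi$, so
\[
 \abs{\xi'\cdot(a-x)-s}\le\tfrac12\max\{1,s\}.
\]
If $x\in A_{\xi'}$, this forces $s\le2$, which is the first claim. The estimate
also gives $h_A(\xi')\le\xi'\cdot a+\frac12$. Therefore
$A_\xi\subseteq A(\xi',2)\subseteq a'+2(A_{\xi'}-a')$ for $a'\in A(\xi',0)$. The
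second claim follows from these inclusions.
\end{proof}

\begin{lemma}[\textbf{Upper bound for chains}]\label{lem:upper}
Let $A+\varepsilon B\supseteq K_0\supseteq\dots\supseteq K_T\supseteq A$ be compact
convex sets, and let $d_j$ be the Hausdorff distance between $K_j$ and $K_{j+1}$.
Then $\sum_{j<T}d_j\lesssim G(\varepsilon,T)$.
\end{lemma}

\begin{proof}
By scaling, let $\varepsilon=1$. Since $d_j\le1$, H\"older's inequality reduces the
claim to $\sum d_j^q\lesssim M_A(1)$.

Choose a maximal family of points $\nu_i\in S^{N-1}$ whose balls
$\{\xi:\norm{\xi-\nu_i}_{\nu_i}\le\frac1{10}\}$ are disjoint. By
Lemma~\ref{lem:caps}, each ball has $\mathfrak m$-measure $\gtrsim1$. By
\eqref{eq:annulus}, there are $\lesssim M_A(1)$ of them. The corresponding ball
about any $\nu\in S^{N-1}$ meets one of them. Then
$\norm\cdot_{\nu_i}\le4\norm\cdot_\nu$, and so
$\norm{\nu-\nu_i}_{\nu_i}\le\frac12$.

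Take $a_i\in A(\nu_i,0)$ and centred ellipsoids $Q_i$ with
$Q_i\subseteq D_{\nu_i}\subseteq NQ_i$. Set
\[
 \Phi_i(K)=\frac{\abs{(K\cap(a_i+2D_{\nu_i}))+Q_i}}{\abs{Q_i}} .
\]
This quantity is monotone in $K$ and at most $(2N+1)^N$.

Suppose $d_j>0$. There are $y\in K_j$ and $\nu\in S^{N-1}$ with
$\nu\cdot y=h_{K_{j+1}}(\nu)+d_j$. As $y\in A+B$ and $\nu\cdot y\ge h_A(\nu)$, we
have $y\in A_\nu+B$. Pick $i$ with $\norm{\nu-\nu_i}_{\nu_i}\le\frac12$. Then
$y\in a_i+2D_{\nu_i}$ by Lemma~\ref{lem:caps}, and
$h_{Q_i}(\nu)\le\norm\nu_{\nu_i}\le\frac52$. The cap
\[
 \{x\in y+Q_i:\ \nu\cdot(x-y)>h_{Q_i}(\nu)-d_j\}
\]
misses $K_{j+1}+Q_i$. It is an affine image of a cap of $B$ of height at least
$2d_j/5$, so its volume is $\gtrsim d_j^q\abs{Q_i}$. Thus
$d_j^q\lesssim\sum_i(\Phi_i(K_j)-\Phi_i(K_{j+1}))$, and it remains to sum over $j$.
\end{proof}

\begin{lemma}[\textbf{Long chains}]\label{lem:lower}
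Let $\Lambda=2N+4$. There is $c>0$ with the following property. Given
$\varepsilon>0$ and an integer $T\ge1$, put $\delta=c\,G(\varepsilon,T)/T$. Then
there are points $y_1,\dots,y_T\in A+\Lambda\varepsilon B$ and affine functions
$\ell_1,\dots,\ell_T$ such that $\abs{\nabla\ell_j}\le2/\delta$, $\ell_j\le0$ on
$A+\varepsilon B$, and
\[
 \ell_j(y_j)=1,\qquad\ell_j(y_i)\le0\quad(i>j),\qquad
 \ell_j(y_i)\le1+j-i\quad(i<j).
\]
\end{lemma}

\begin{proof}
Again let $\varepsilon=1$, so that $\delta\le c$. Let $k=\dim A$ and define
\[
 f(\xi)=\log\int_Ae^{\xi\cdot x}\td\mathcal H^k(x)+\frac{N+2}2\abs\xi^2,\qquad
 F(\xi)=\xi\cdot\nabla f(\xi)-f(\xi).
\]

\step1{Estimates for $f$.}
Let $\pi_\xi$ be the probability measure on $A$ with density proportional to
$e^{\xi\cdot x}$, and let $\bar x_\xi\in A$ be its mean. Then
\[
 \nabla f(\xi)=\bar x_\xi+(N+2)\xi,\qquad
 f''(\xi)[\zeta,\zeta]=\operatorname{Var}_{\pi_\xi}(\zeta\cdot x)+(N+2)\abs\zeta^2.
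\]
Put $V(s)=\mathcal H^k(A(\xi,s))$. By homothety, $V(s)/s^k$ is nonincreasing. So
the function
\[
 Z(t)=\int_Ae^{-t(h_A(\xi)-\xi\cdot x)}\td\mathcal H^k=\int_0^\infty V(s/t)e^{-s}\td s
\]
satisfies $Z(1)\lesssim V(1)$, and $t^kZ(t)$ is nondecreasing. The second fact gives
\begin{equation}\label{eq:mean}
 h_A(\xi)-\xi\cdot\bar x_\xi=-Z'(1)/Z(1)\le N .
\end{equation}
By the first, $\pi_\xi$ dominates a constant times the uniform distribution on
$A_\xi$, hence a constant times that on a John ellipsoid of $A_\xi$. The variance
of $\zeta\cdot x$ is therefore $\gtrsim h_{A_\xi-A_\xi}(\zeta)^2$, and so
$f''(\xi)[\zeta,\zeta]\gtrsim\norm\zeta_\xi^2$. With $\zeta=\xi'-\xi$,
Lemma~\ref{lem:caps} yields
\begin{equation}\label{eq:Bregman}
\begin{split}
 \Delta(\xi,\xi')&:=f(\xi)-f(\xi')-\nabla f(\xi')\cdot(\xi-\xi')\\
 &\phantom:=\int_0^1tf''(\xi+t\zeta)[\zeta,\zeta]\td t
 \gtrsim\min\{1,\norm\zeta_\xi^2\}.
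\end{split}
\end{equation}
Direct computation also gives
\begin{gather}
 \xi\cdot(\nabla f(\xi)-\nabla f(\xi'))=F(\xi)-F(\xi')+\Delta(\xi,\xi'),
 \label{eq:identity}\\
 \tfrac{\mathrm d}{\mathrm dt}F(t\xi)=tf''(t\xi)[\xi,\xi]\ge1
 \qquad(t\ge1,\ \abs\xi\ge1).\label{eq:radial}
\end{gather}

\step2{A greedy selection.}
Let $\Omega_1=\{1\le\abs\xi\le2\}$. As long as the compact set $\Omega_j$ is
nonempty, let $\xi_j$ maximize $F$ on it, and set
\[
 W_j=\{\xi\in\Omega_j:\ \xi_j\cdot(\nabla f(\xi_j)-\nabla f(\xi))<\delta\},\qquad
 \Omega_{j+1}=\Omega_j\setminus W_j .
\]
By \eqref{eq:identity}, on $W_j$ we have
\begin{equation}\label{eq:slab}
 F(\xi_j)-\delta<F\le F(\xi_j),\qquad\Delta(\xi_j,\cdot)<\delta .
\end{equation}
For small $c$, \eqref{eq:Bregman} places $W_j$ in the $\norm\cdot_{\xi_j}$-ball of
radius $C\sqrt\delta\le\frac12$ about $\xi_j$.

Consider the dilates $(1+\delta)^nW_j$ for integers $0\le n\le\delta^{-1/2}$. They
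are pairwise disjoint by \eqref{eq:radial} and \eqref{eq:slab}. Since
$\norm{\xi_j}_{\xi_j}\le3$, they lie in a concentric ball of radius
$\lesssim\sqrt\delta$. Hence
$\abs{W_j}\lesssim\delta^{1/2}\delta^{N/2}\abs{D_{\xi_j}^\circ}$, and
Lemma~\ref{lem:caps} gives
\[
 \mathfrak m(W_j)\lesssim\delta^q\le c^qM_A(1)/T .
\]
By \eqref{eq:annulus}, for small $c$ the process produces at least $T$ points.

Moreover, $F(\xi_{j+1})\ge F(\xi_j)-\delta$. Otherwise the connected set $\Omega_1$
would contain a point $\xi$ with $F(\xi)=F(\xi_j)-\delta>F(\xi_{j+1})$. By
\eqref{eq:slab}, this point lies in none of $W_1,\dots,W_j$. That contradicts the
choice of $\xi_{j+1}$.

\step3{Conclusion.}
Put $y_j=\nabla f(\xi_j)\in A+\Lambda B$ and
$\ell_j(x)=1+\xi_j\cdot(x-y_j)/\delta$. For $x\in A+B$, \eqref{eq:mean} gives
\[
 \xi_j\cdot(x-y_j)\le N+\abs{\xi_j}-(N+2)\abs{\xi_j}^2\le-1,
\]
so $\ell_j(x)\le0$. For $i>j$ we have $\xi_i\in\Omega_{j+1}$, so $\ell_j(y_i)\le0$.
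For $i<j$, \eqref{eq:identity} gives
$\xi_j\cdot(y_i-y_j)\le F(\xi_i)-F(\xi_j)\le(j-i)\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:RN}]
\emph{\underline{Step 1.} A discrete form of (2).}
In Lemma~\ref{lem:lower}, the sets $\operatorname{conv}(A\cup\{y_i:i>j\})$,
$0\le j\le T$, form a chain in $A+\Lambda\varepsilon B$ with consecutive distances
at least $\delta/2$. By Lemma~\ref{lem:upper} and \eqref{eq:G}, $G(\varepsilon,T)$ is
thus comparable to the supremum of $\sum_{j<T}d_j$ over all chains between
$A+\varepsilon B$ and $A$. In particular,
\begin{equation}\label{eq:Gmono}
 G(\varepsilon',T)\lesssim G(\varepsilon,T)\qquad\text{for }\varepsilon'\le\varepsilon .
\end{equation}
The integrand in (2) is $G(\psi(u),u)/u$. So by \eqref{eq:G} and \eqref{eq:Gmono},
(2) is equivalent to
\begin{equation}\label{eq:dyadic}
 \sum_{i\ge1}G(\psi(2^i),2^i)<\infty .
\end{equation}

\step2{Sufficiency.}
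Let $K_j=[\E\le e^{-j}]\subseteq A+\psi(j)B$, and let $d_j$ be the Hausdorff
distance between $K_j$ and $K_{j+1}$. Apply Lemma~\ref{lem:upper} to the blocks
$2^i\le j<2^{i+1}$. With \eqref{eq:dyadic}, this gives $\sum d_j<\infty$.

If $e^{-j-1}<\E(x)\le e^{-j}$, then $x$ is within distance $d_j+d_{j+1}$ of
$K_{j+2}$. So \eqref{eq:slope} yields
\[
 5e^j(d_j+d_{j+1})\,\slope(x)\ge1 .
\]
The step function equal to $5e^j(d_j+d_{j+1})$ on $(e^{-j-1},e^{-j}]$ is integrable
on $(0,1)$. It has a positive, continuous, integrable majorant, which we take as
$\theta'$.

\step3{Choice of scales when \eqref{eq:dyadic} fails.}
Discard the indices $i$ with $\psi(2^i)<4^{-i}$; their terms are summable by
\eqref{eq:G}. Group the others according to the integer $n$ with
$\Lambda^{-n-1}<\psi(2^i)\le\Lambda^{-n}$. Each group is finite. By \eqref{eq:G} and
\eqref{eq:Gmono}, its sum is comparable to its last term. Keep only the last index
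of every second nonempty group, choosing the parity so that the series still
diverges. We obtain powers of two $T_l$ with
\[
 T_{l+1}\ge4T_l,\qquad\psi(T_{l+1})\le\psi(T_l)/\Lambda,\qquad
 \psi(T_l)\ge T_l^{-2},\qquad\sum_lG(\psi(T_l),T_l)=\infty .
\]
Apply Lemma~\ref{lem:lower} with $\varepsilon_l=\psi(T_l)/\Lambda$ and $T=T_l/2$. It
provides $\delta_l$, $y_{l,j}$ and $\ell_{l,j}$. By \eqref{eq:G},
$\delta_l\gtrsim T_l^{-3}$ and $\sum_lT_l\delta_l=\infty$. After dropping finitely
many $l$, we may assume that
\begin{equation}\label{eq:late}
 2\psi(0)\,e^{-T_l/2}/\delta_l\le e^{-T_l/4}\qquad\text{for all }l .
\end{equation}

\step4{The counterexample.}
Put $r_{l,j}=e^{-T_l/2-j}\ge e^{-T_l}$ for $1\le j\le T_l/2$, and
\[
 \E(x)=\max\Big\{\Psi^{-1}(d(x,A)),\ \sup_{l,j}r_{l,j}\ell_{l,j}(x)\Big\}.
\]
The affine functions here are nonpositive on $A$, and uniformly Lipschitz by
\eqref{eq:late}. So $\E$ is finite and convex, $[\E=0]=A$, and \eqref{eq:ET} holds.

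We claim that at $y=y_{l,i}$ the maximum is attained by $r_{l,i}\ell_{l,i}$, whose
value there is $r_{l,i}$. We have $d(y,A)\le\psi(T_l)$, and the other terms are
bounded as follows.
\begin{itemize}[leftmargin=2em]
\item The first term is at most $e^{-T_l}\le r_{l,i}$.
\item Terms with $l'<l$ are nonpositive, since $y\in A+\varepsilon_{l'}B$. So are
those with $l'=l$ and $j<i$.
\item Terms with $l'=l$ and $j>i$ are at most
$r_{l,i}e^{-(j-i)}(1+j-i)\le r_{l,i}$.
\item Terms with $l'>l$ are at most $e^{-T_{l'}/4}\le e^{-T_l}$, by \eqref{eq:late}.
\end{itemize}
Thus $\E(y)=r_{l,i}$ and $\slope(y)\le2r_{l,i}/\delta_l$.

Along the gradient flow of the convex function $\E$ starting at $y$, the slope is
nonincreasing and the energy decreases continuously to $0$
\cite[Chapter~III]{Br}. So every level in $(0,r_{l,i})$ contains a point with slope
at most $2r_{l,i}/\delta_l$. A K\L{}-inequality would therefore give, for all large
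$l$ and all $i$,
\[
 \int_{r_{l,i}/e}^{r_{l,i}}\theta'(s)\td s\ge\frac{1-e^{-1}}2\,\delta_l .
\]
These intervals are pairwise disjoint and $\sum_lT_l\delta_l=\infty$. This
contradicts the integrability of $\theta'$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Power laws and condition numbers}
Theorem~\ref{thm:length} improves the known length estimates also when a
K\L{}-inequality holds.

\begin{corollary}[\textbf{H\"olderian ET-inequalities}]\label{cor:power}
Suppose $d(\cdot,A)\le c\,\E^\alpha$ with $0<\alpha\le1$. Then every EVI flow has
length at most $\frac c{\sqrt\alpha}\,\E(v(0))^\alpha$, and the constant is optimal.
\end{corollary}

\begin{proof}
The function $P_r(u)=\frac12c^2r^{2\alpha}e^{-2\alpha u}$ is convex. So $H_r=P_r$ and
$L_\Psi(r)=cr^\alpha/\sqrt\alpha$.
\end{proof}

Proposition~\ref{prop:HM} gives $c/\alpha$ in place of $c/\sqrt\alpha$.

\begin{corollary}[\textbf{Dependence on the condition number}]
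Suppose $\frac\lambda2d^2(\cdot,A)\le\E$ with $\lambda>0$. Let $v$ be an EVI flow,
$D=d(v(0),A)>0$, and $\E(v(0))\le\frac{\kappa\lambda}2D^2$ with $\kappa\ge1$. Then
\[
 \int_0^\infty\abs{v'}\td t\le\Big(\sqrt2+\sqrt{\tfrac12\log\kappa}\Big)D .
\]
\end{corollary}

\begin{proof}
Let $E=\E\circ v$, and let $t_1$ be the first time at which $E\le\lambda D^2/2$. By
\eqref{eq:tail}, $t_1$ is finite and
\[
 \Big(\int_0^{t_1}\abs{v'}\Big)^2\le\int_0^{t_1}E\cdot\int_0^{t_1}\frac{-E'}E
 \le\frac{D^2}2\log\kappa .
\]
By Corollary~\ref{cor:power}, the remaining length is at most $\sqrt2D$.
\end{proof}

This applies to every $\lambda$-strongly convex function on a Hilbert space with
$\kappa\lambda$-Lipschitz gradient. For this class, Gupta, Balakrishnan and Ramdas
\cite[\S1.2, \S2.3]{GBR} record $O(\sqrt\kappa)$ as the best known bound and raise
the possibility of improving it. They prove that $\sqrt{\log\kappa}$ is the exact
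dimension-free order for quadratic functions, so the order obtained here is
optimal.

\subsection{Error bounds in $\R^N$ and the dimension of the set of minimizers}

\begin{corollary}[\textbf{Explicit criteria}]
Let $N\ge2$, $0\le k\le N$, and let $\Psi$ be a modulus. Then \eqref{eq:ET} implies
a K\L{}-inequality for all convex $\E$ on $\R^N$ with $A$ bounded and $\dim A=k$ if
and only if the following function of $u$ is integrable at $\infty$:
\[
 \begin{cases}
 \psi(u)\,u^{-2/(N+1)}&\text{if }k=0,\\[2pt]
 \psi(u)\,\abs{\log\psi(u)}^{2/(N+1)}\,u^{-2/(N+1)}&\text{if }k=1,\\[2pt]
 \psi(u)^{N/(N+1)}\,u^{-2/(N+1)}&\text{if }k=2,\\[2pt]
 \psi(u)&\text{if }k\ge3 .
 \end{cases}
\]
\end{corollary}

\begin{proof}
We estimate $M_A(\varepsilon)$ for small $\varepsilon$ and apply
Theorem~\ref{thm:RN}. Constants may now depend on $A$ and $\Psi$. We assume
$A\subseteq\R^k\times\{0\}$, and write $\sigma(\nu)$ for the length of the projection
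of $\nu$ to $\R^k$.

If $k=0$, then $M_A$ is constant.

If $k=1$, then
$\abs{A(\nu,\varepsilon)+\varepsilon B}\asymp\varepsilon^{N-1}\min\{1,\varepsilon/\sigma(\nu)\}$,
so $M_A(\varepsilon)\asymp\abs{\log\varepsilon}$. Since $\psi(u)\ge\psi(0)e^{-u}$, we
have $M_A(\psi(u))\lesssim u$. The minimum in Theorem~\ref{thm:RN} is therefore
comparable to its second entry.

If $A$ is the unit ball of $\R^k$, $k\ge2$, then each $A(\nu,\varepsilon)$ has
$k$-dimensional volume $\gtrsim\varepsilon^{(k+1)/2}$. Hence
$M_A(\varepsilon)\gtrsim\varepsilon^{-(k-1)/2}$. For $k\ge3$, the integrand in
Theorem~\ref{thm:RN} is then $\gtrsim\min\{\psi(u),1/u\}$. By the condensation test,
this is integrable only if $\psi$ is. For every $A$ the integrand is at most $\psi$,
which settles the case $k\ge3$.

Finally, let $A$ be any set of dimension $k=2$. For $\omega\in S^1$ and $s,t>0$, the
width of $A(\omega,s)$ in the direction $\omega^\perp$ is at most
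\[
 t^{-1}\big(h_A(\omega+t\omega^\perp)+h_A(\omega-t\omega^\perp)-2h_A(\omega)+2s\big).
\]
By homogeneity of $h_A$, the mean of this over $\omega$ is
$\lesssim t^{-1}(\sqrt{1+t^2}-1+s)$. For $t=\sqrt s$, that is $\lesssim\sqrt s$. The
width in the direction $\omega$ is at most $s$. Taking
$s=\varepsilon/\sigma(\nu)\ge\varepsilon$, we find
\[
 M_A(\varepsilon)\lesssim\varepsilon^{-2}\int_{S^{N-1}}
 \Big(\frac\varepsilon{\sigma(\nu)}\Big)^{3/2}\td\nu\lesssim\varepsilon^{-1/2},
\]
and the disc attains this order. For $M_A(\varepsilon)=\varepsilon^{-1/2}$, the
integrand in Theorem~\ref{thm:RN} equals the stated function where
$\psi(u)\ge u^{-2}$. Elsewhere both are at most $u^{-2}$.
\end{proof}

Taking $\psi(u)=u^{-\beta}$ for large $u$ gives the last three rows of the table in
the introduction. The first three follow from Theorem~\ref{thm:length},
Theorem~\ref{thm:p} and Proposition~\ref{prop:HM}.

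\end{document}
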